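\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kom}{\mathcal{K}}
\newcommand{\ope}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Property (T) and the Values of Spectral Flow]{Property (T) and the Values of Spectral Flow in von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
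We show that spectral flow in a factor of type II$_\infty$ can be quantised. We construct a $*$-algebra $\A$ and a unitary $u\in\A$ with the following property. Every nonzero countable subgroup of $\rr$, including $\zz$, is exactly the set of spectral flows from $\D$ to $u^*\D u$ of the finitely summable spectral triples over $\A$ relative to a suitable II$_\infty$ factor.

The cause is Kazhdan's property (T). For a finitely summable semifinite spectral triple, the sign of $\D$ is a compact perturbation of an operator commuting with any given Kazhdan group of unitaries in the algebra. The resulting quantisation characterises property (T), and can fail only if the spectrum of $\D$ grows exponentially.

\tableofcontents

\section{Introduction}

Spectral flow in a semifinite von Neumann algebra $N$ is a real number, \cite{Ph}, and for finitely summable spectral triples it can be computed by integral and residue formulas, \cite{CP,CPRS}. These formulas do not say which real numbers occur.

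Kaad, Nest and Rennie approached this question through $KK$-theory, \cite{KNR}. They factor the spectral flow of a triple $(\A,H,\D)$ through $K_0$ of a separable subalgebra of the $\tau$-compact operators. That subalgebra is built from $\D$, so the constraint applies to one triple at a time. If only $\A$ and a II$_\infty$ factor $N$ are fixed, one is left with $K_0(\kom_N)\cong\rr$, which is no constraint at all.

Here we fix $\A$ and $N$ and find the exact set of values. The constraint comes from rigidity. Suppose that $\A$ contains a Kazhdan group $\Gamma$ of unitaries commuting with a unitary $u$. Then the spectral flow along $u$ of any finitely summable triple is a difference of traces of projections in $N$ which commute with $\Gamma$. When $\Gamma$ generates its group factor $L\Gamma$, the possible values are precisely the differences of the sizes of the corners of $N$ into which $L\Gamma$ embeds. This group is either countable or $\rr$.

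Our main theorem, Theorem \ref{main}, says that every nonzero countable group occurs, for a single pair $(\A,u)$ and with no assumption on how $\A$ is represented. In particular there is a II$_\infty$ factor in which all these spectral flows are integers.

Two further results delimit the phenomenon. Every countable group without property (T) has a finitely summable triple violating the quantisation. For Kazhdan groups, summability can be weakened to an exponential bound on the spectrum with a small rate, but it cannot be dropped. We make no claim about arbitrary triples.

The closest earlier work concerns $N=\ope(H)$. Connes showed that a finitely summable spectral triple produces a hypertrace, so that there are none over the reduced $C^*$-algebra of a nonamenable group, \cite{Co}. Property (T) turns hypertraces into finite dimensional representations, \cite{Be,Br}. In type II this obstruction to existence disappears, and the problem is to control the index. Puschnigg made finitely summable bounded Fredholm modules over higher rank lattices commute with the group, \cite{Pu}, and Theorem \ref{rigid} has the same kind of conclusion. His proof uses vanishing of cohomology with coefficients in Schatten ideals. Vanishing of this sort is not available for all Kazhdan groups, since infinite hyperbolic ones have nonzero $\ell^p$-cohomology for large $p$, \cite{BP}. We instead average each dyadic piece of the spectrum of $\D$ for its own length of time. The factors in our examples are built from the property (T) factors of Chifan, Ioana, Osin and Sun, \cite{CIOS}, using the free product theory of Ioana, Peterson and Popa, \cite{IPP}.

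Section \ref{prelim} fixes notation. In Section \ref{kasparov} we find an invariant representative of the Kasparov class, and in Section \ref{quantised} we prove quantisation under the exponential bound. Section \ref{converse} characterises property (T). Section \ref{range} computes the range of the numerical spectral flow. The Appendix contains what we need about embeddings of property (T) factors.

\section{Spectral Triples and Spectral Gap}\label{prelim}

Throughout, $N$ is a von Neumann algebra on a Hilbert space $H$ with a faithful normal semifinite trace $\tau$. The ideal $\kom_N$ of $\tau$-compact operators is the norm closed ideal generated by the projections of finite trace. It contains $N\cap L^2(N)$, and all its projections have finite trace. We write $\tau$ also for $\tau\otimes\Tr$ on matrices over $N$.

\subsection{Indices and Spectral Flow}

The facts in this subsection can be found in \cite[Sections 2--4 and 6]{KNR}. Let $\ker T$ denote the projection onto the kernel of $T$. If $T\in N$ is invertible modulo $\kom_N$, its index is
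\[
\Ind T=\tau(\ker T)-\tau(\ker T^*),
\]
and this is unchanged by perturbations from $\kom_N$. For projections $e,e'$ with $e-e'\in\kom_N$ put
\[
i(e,e')=\tau\big(e\cap(1-e')\big)-\tau\big(e'\cap(1-e)\big).
\]
Both terms are finite, and $i(e,e'')=i(e,e')+i(e',e'')$.

\begin{lemma}\label{small}
Let $e,e'$ be projections with $e-e'\in\kom_N$, and suppose that $e-e'=y+z$ with $\|y\|\le1/2$. Then $e\cap(1-e')$ and $e'\cap(1-e)$ have trace at most $4\|z\|_2^2$.
\end{lemma}
\begin{proof}
If $a$ is either projection then $(y+z)a=\pm a$, so $\|a\|_2\le\frac12\|a\|_2+\|z\|_2$.
\end{proof}

A \emph{spectral triple} $(\A,H,\D)$ relative to $(N,\tau)$ consists of a unital representation in $N$ of a unital $*$-algebra $\A$, and a selfadjoint operator $\D$ affiliated to $N$ with $(1+\D^2)^{-1}\in\kom_N$. Each $a\in\A$ must preserve the domain of $\D$ and have $[\D,a]$ bounded. The representation need not be faithful, and we suppress it from the notation.

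Let $\chi$ be the indicator function of $[0,\infty)$, and set $F_\D=\D(1+\D^2)^{-1/2}$ and $p=\chi(\D)$. Then $[p,a]\in\kom_N$ for $a\in\A$, and for a unitary $u\in\A$
\begin{equation}\label{sf}
\spf(\D,u^*\D u)=\Ind(pup+1-p).
\end{equation}
The right hand side makes sense for unitary matrices over the norm closure of $\A$, and is the pairing of the triple with $K_1$.

\begin{definition}
The \emph{counting function} of $\D$ is $\nu(r)=\tau\big(\chi_{[0,r]}(|\D|)\big)$. The triple has \emph{moderate growth} if
\[
\sum_{k\ge0}2^{-k}\log^+\nu(2^k)<\infty .
\]
\end{definition}

A triple is finitely summable exactly when $\nu$ is polynomially bounded, and it then has moderate growth. Moderate growth implies $\tau(e^{-t|\D|})<\infty$ for all $t>0$.

Fix a smooth, odd, nondecreasing function $f$ with $f=0$ on $[0,1/2]$ and $f=1$ on $[1,\infty)$. Put $h(x)=f(x)-f(x/2)$. Then $h$ and $|h|$ are smooth, bounded by $1$ and supported in $[-2,2]$.

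\begin{lemma}\label{lip}
There is a constant $C_0$, depending only on $f$, such that
\[
\|[\phi(\D/r),a]\|\le C_0r^{-1}\|[\D,a]\|
\]
for all $a\in\A$, $r>0$ and $\phi\in\{f,h,|h|\}$.
\end{lemma}
\begin{proof}
For $h$ and $|h|$ use Fourier inversion and $\|[e^{it\D},a]\|\le|t|\,\|[\D,a]\|$. For $f$ use the strongly convergent sum $f(\D/r)=\sum_{k\ge0}h(2^{-k}\D/r)$.
\end{proof}

\subsection{Averaging}

Let $S$ be a finite family of unitaries in $N$, closed under adjoints, and let $N_S=S'\cap N$. Define
\[
\Phi(x)=\frac12x+\frac1{2|S|}\sum_{s\in S}sxs^*.
\]
This is a unital completely positive map on $N$ and a positive contraction on $L^2(N)$. Let $E$ be the orthogonal projection of $L^2(N)$ onto the vectors commuting with $S$. We apply $\Phi$ and $E$ to matrices entry by entry.

\begin{definition}
The family $S$ has \emph{gap} $\kappa\in(0,1)$ if $\|\Phi-E\|\le1-\kappa$ on $L^2(N)$.
\end{definition}

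In that case
\begin{equation}\label{gap}
\|\Phi^m(x)-E(x)\|_2\le e^{-\kappa m}\|x\|_2\qquad(m\ge0).
\end{equation}
In particular, if $x\in N\cap L^2(N)$ then $E(x)\in N_S\cap L^2(N)$ and $\|E(x)\|\le\|x\|$. The same holds for matrices.

Let $\Gamma$ have property (T), with finite symmetric generating set $S$. There is an $\varepsilon>0$ such that in every unitary representation, each unit vector orthogonal to the invariant vectors is moved at least $\varepsilon$ by some $s\in S$, \cite[Chapter 1]{BHV}. Since
\[
\langle(1-\Phi)x,x\rangle=\frac1{4|S|}\sum_{s\in S}\|sxs^*-x\|_2^2,
\]
the image of $S$ under any representation of $\Gamma$ in any $N$ has gap $\varepsilon^2/(8|S|)$.

\section{Rigidity of the Kasparov Class}\label{kasparov}

In this section $(\A,H,\D)$ is a spectral triple of moderate growth, and $S\subseteq\A$ is a finite symmetric family of unitaries with gap $\kappa$. We let $B\subseteq N$ be the $C^*$-algebra generated by $S$.

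\subsection{Construction of an Invariant Representative}

\begin{theorem}\label{rigid}
There is a selfadjoint $F_0\in N_S$ with $F_\D-F_0\in\kom_N$. Moreover the restriction of $\tau$ to $N_S$ is semifinite.
\end{theorem}
\begin{proof}
Let $L=\max_{s\in S}\|[\D,s]\|$. For $k\ge0$ put
\[
h_k=h(2^{-k}\D),\qquad m_k=\big\lceil\kappa^{-1}\big(k+\log^+\nu(2^{k+1})\big)\big\rceil .
\]
We have $\|h_k\|_2^2\le\nu(2^{k+1})$. Write $h_k-E(h_k)=y_k+z_k$, where
\[
y_k=h_k-\Phi^{m_k}(h_k),\qquad z_k=\Phi^{m_k}(h_k)-E(h_k).
\]
Both lie in $N\cap L^2(N)$, and $\|z_k\|_2\le e^{-k}$ by \eqref{gap}. The map $\Phi^m$ is a convex combination of conjugations by words $w$ in $S$ of length at most $m$, and $\|[\D,w]\|\le mL$. So Lemma \ref{lip} gives
\[
\|y_k\|\le C_0Lm_k2^{-k}.
\]
By moderate growth, $\sum_ky_k$ converges in norm to some $Y\in\kom_N$.

The sum $\sum_{k<K}h_k=f(\D)-f(2^{-K}\D)$ is a selfadjoint contraction, and tends strongly to $f(\D)$. Its image $G_K$ under $E$ is a selfadjoint contraction in $N_S$. Let $F_0\in N_S$ be a weak cluster point of $(G_K)$. Then $f(\D)-F_0-Y$ is a weak cluster point of the sums $\sum_{k<K}z_k$. These are bounded in $\|\cdot\|_2$, which is weakly lower semicontinuous, so
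\[
f(\D)-F_0-Y\in N\cap L^2(N).
\]
As $F_\D-f(\D)\in\kom_N$, the first statement follows.

Now repeat the argument with $|f|$ and $|h|$, noting that $|h|(x)=|f|(x)-|f|(x/2)$. We obtain $F_1$ with $1-F_1\in\kom_N$, which is a weak limit of selfadjoint elements of $N_S\cap L^2(N)$. Let $q$ be the supremum of the projections of finite trace in $N_S$. Each of those elements is supported under $q$, so $(1-q)F_1=0$. Hence $1-q=(1-q)(1-F_1)$ is in $\kom_N$. It is then a projection of finite trace in $N_S$, which forces $q=1$.
\end{proof}

\subsection{The Pairing with $K_1$}

Put $p_0=\chi(F_0)\in N_S$. Since $F_0$ and $F_\D$ have the same invertible image in $N/\kom_N$, we have $p-p_0\in\kom_N$, \cite[Section 3]{KNR}. So $p_0$ may replace $p$ in \eqref{sf}.

\begin{corollary}\label{pairing}
\begin{enumerate}
\item The class of $F_\D$ in $KK^1(B,J)$ is zero, where $J$ is the separable $C^*$-algebra $\kom_N\cap C^*(B,F_\D,p_0)$. The pairing of the triple with $K_1(B)$ vanishes.
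\item Let $u\in\A$ be a unitary commuting with $S$. Put $T_0=p_0up_0+1-p_0$, $q_+=\ker T_0$ and $q_-=\ker T_0^*$. Then $q_\pm$ are projections of finite trace in $N_S$, and
\[
\spf(\D,u^*\D u)=\tau(q_+)-\tau(q_-).
\]
More generally, for a projection $e\in M_n(B)$ the pairing with $ue+1-e$ is $\tau(eq_+)-\tau(eq_-)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The symmetry $2p_0-1$ commutes with $B$, so it defines a degenerate Kasparov module, and it differs from $F_\D$ by an element of $J$. If $w\in M_n(B)$ is unitary then so is $p_0wp_0+1-p_0$. This proves (1). For (2), $T_0$ lies in $N_S$, and for $w=ue+1-e$ we have $p_0wp_0+1-p_0=T_0e+1-e$.
\end{proof}

Thus no finitely summable semifinite spectral triple over a Kazhdan group detects any class in $K_1$ of the group $C^*$-algebra. In the situation of (2) the pairing is described by the bounded trace
\[
\varphi(b)=\tau(bq_+)-\tau(bq_-),\qquad b\in B.
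\]
The projections $q_\pm$ need not commute with the rest of $\A$. The next lemma shows that the rest of $\A$ nevertheless constrains $\varphi$.

\begin{lemma}\label{twist}
Let $g\in B$ be unitary. Suppose that a unitary $v\in\A$ commutes with $u$ and satisfies $vgv^*=\zeta g$ for a scalar $\zeta\ne1$. Then $\varphi(g)=0$.
\end{lemma}
\begin{proof}
The von Neumann algebra $N_g=\{g\}'\cap N$ contains $N_S$, so $\tau$ is semifinite on it by Theorem \ref{rigid}. It is normalised by $v$, so it contains both $T_0$ and $T_1=v^*T_0v$. Since $[v,u]=0$ and $[v,p_0]\in\kom_N$, the difference $T_1-T_0$ lies in $N_g\cap\kom_N$. Both operators are unitary modulo this ideal.

Let $a\in C^*(g)$ be positive and invertible. It is central in $N_g$, so $\tau(a\,\cdot)$ is a faithful normal semifinite trace on $N_g$. It has the same projections of finite trace as $\tau$, so its ideal of compact operators is $N_g\cap\kom_N$. The indices of $T_0$ and $T_1$ for this trace therefore agree, which says that
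\[
\varphi(a)=\varphi(vav^*).
\]
Such elements $a$ span $C^*(g)$, and so $\varphi(g)=\zeta\varphi(g)$.
\end{proof}

\section{Quantised Spectral Flow}\label{quantised}

The proof of Theorem \ref{rigid} adds up errors over all scales. For the numerical spectral flow we can work at one scale at a time, and a much weaker growth condition suffices.

\begin{theorem}\label{sharp}
There is a universal constant $c>0$ with the following property. Let $(\A,H,\D)$ be a spectral triple, and let $S\subseteq\A$ be a finite symmetric family of unitaries with gap $\kappa$. Let $L>0$ bound $\|[\D,s]\|$ for $s\in S$, and suppose that
\[
\tau(e^{-t|\D|})<\infty\qquad\textrm{for }t=c\kappa/L.
\]
Then for each unitary $u\in\A$ commuting with $S$ there are projections $a_n,b_n\in M_2(N_S)$ with $\sum_n\tau(a_n)+\sum_n\tau(b_n)<\infty$ and
\[
\spf(\D,u^*\D u)=\sum_n\tau(a_n)-\sum_n\tau(b_n).
\]
\end{theorem}

We first represent the spectral flow by a projection which is nearly localised at scale $r$. For a contraction $T\in N$ let $V_T$ be the isometric column with entries $T$ and $(1-T^*T)^{1/2}$. Put $e(T)=V_TV_T^*$ and $e_\infty=\mathrm{diag}(1,0)$. Then
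\begin{equation}\label{graph}
e(T)-e_\infty=\begin{pmatrix}TT^*-1&T(1-T^*T)^{1/2}\\ T^*(1-TT^*)^{1/2}&1-T^*T\end{pmatrix}.
\end{equation}
From $\|a^{1/2}-b^{1/2}\|\le\|a-b\|^{1/2}$ for positive $a,b$ we get
\begin{equation}\label{holder}
\|T-T'\|\le\delta\quad\Longrightarrow\quad\|e(T)-e(T')\|\le2\big(\delta+\sqrt{2\delta}\big).
\end{equation}
For integers $r\ge1$ put
\[
p_r=\tfrac12\big(1+f(\D/r)\big),\qquad T_r=1-p_r^2+p_rup_r,\qquad e_r=e(T_r).
\]
Here $T_r$ is a contraction, being the compression of $1\oplus u$ by the isometric column with entries $(1-p_r^2)^{1/2}$ and $p_r$. Let $q_r=\chi_{[0,r]}(|\D|)$, acting diagonally on $H\oplus H$.

\begin{lemma}\label{local}
We have $e_r-e_\infty\in M_2(\kom_N)$ and $i(e_r,e_\infty)=\spf(\D,u^*\D u)$. As $r\to\infty$,
\[
\|e_{r+1}-e_r\|\to0\qquad\textrm{and}\qquad\|(e_r-e_\infty)(1-q_r)\|\to0.
\]
\end{lemma}
\begin{proof}
Modulo $\kom_N$ the operator $T_r$ equals $pup+1-p$ and is unitary. The first claim follows from \eqref{graph}. The second follows from \eqref{sf}, because
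\[
e_r\cap(1-e_\infty)=0\oplus\ker T_r,\qquad e_\infty\cap(1-e_r)=\ker T_r^*\oplus0.
\]
The first limit follows from $\|p_{r+1}-p_r\|\to0$ and \eqref{holder}. By Lemma \ref{lip}, $\|[p_r,u]\|\to0$. Hence both $1-T_r^*T_r$ and $1-T_rT_r^*$ differ from
\[
|u-1|^2\,p_r^2(1-p_r^2)
\]
by operators tending to zero in norm. As $p_r^2(1-p_r^2)(1-q_r)=0$, the second limit follows from \eqref{graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $c$ so that $\delta=2C_0c$ satisfies $2(\delta+\sqrt{2\delta})\le1/100$. Given $r$, put $m=\lfloor cr/L\rfloor$. A word $w$ in $S$ of length at most $m$ commutes with $u$, so $\|wT_rw^*-T_r\|\le\delta$ by Lemma \ref{lip}. Then \eqref{holder} gives
\[
\|\Phi^m(e_r)-e_r\|\le1/100.
\]

Put $k_r=q_r(e_r-e_\infty)q_r$ and $x_r=e_\infty+E(k_r)$. Then $\|k_r\|_2^2\le2\nu(r)$, and $x_r$ is a selfadjoint element of $M_2(N_S)$ with $\|x_r\|\le2$. The difference $d_r=x_r-e_r$ is $\tau$-compact, and
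\[
d_r=\big(\Phi^m(e_r)-e_r\big)+\Phi^m(k_r+e_\infty-e_r)+\big(E(k_r)-\Phi^m(k_r)\big).
\]
For large $r$ the first two terms together have norm at most $1/50$, by Lemma \ref{local}. We have $\nu(r)\le e^{tr}\tau(e^{-t|\D|})$ and $\kappa m\ge tr-1$. So by \eqref{gap} the third term has $2$-norm $O(e^{-tr/2})$.

Let $e_r'=\chi_{[1/2,\infty)}(x_r)\in M_2(N_S)$. Define $\psi(x)=(1-x)^{-1}$ for $x<1/2$ and $\psi(x)=-x^{-1}$ for $x\ge1/2$. Then $|\psi|\le2$ and $e'_r-x_r=\psi(x_r)(x_r^2-x_r)$. Since $e_r$ is a projection, this gives
\[
e_r'-e_r=d_r+\psi(x_r)\big(x_rd_r-d_r(1-e_r)\big).
\]
With $x_r$ and $e_r$ held fixed, the right hand side is a linear function of $d_r$ of norm at most $7$, for both $\|\cdot\|$ and $\|\cdot\|_2$. So $e_r'-e_r$ is $\tau$-compact, and for large $r$
\[
e_r'-e_r=y_r+z_r,\qquad\|y_r\|\le7/50,\qquad\|z_r\|_2=O(e^{-tr/2}).
\]

Lemma \ref{small} now shows that $i(e_r,e_r')\to0$. Since $\|e_{r+1}-e_r\|\to0$, the same lemma applies to the pair $e'_{r+1},e'_r$ for all $r\ge r_0$, say. Thus the two projections occurring in $i(e'_{r+1},e'_r)$ have trace $O(e^{-tr})$. For $R>r_0$ we have
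\[
\spf(\D,u^*\D u)=i(e_R,e_R')+\sum_{r=r_0}^{R-1}i(e'_{r+1},e'_r)+i(e'_{r_0},e_\infty).
\]
All the projections occurring on the right, apart from those in the first term, lie in $M_2(N_S)$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{gamma}
A standard example, not used below, shows that the restriction on the rate $t$ is needed. Let $\Gamma$ be a torsion free cocompact lattice in $SL_3(\rr)$, and let $\rho$ be the distance from a point of the symmetric space. Add Clifford multiplication by $\rho\,d\rho$ to $d+d^*$. This gives an even spectral triple over $\cc\Gamma$ of index one, representing the $\gamma$-element of \cite{Ka}. Its counting function is at most exponential, and $\Gamma$ acts by a multiple of the regular representation. Take the product with the circle, and tensor with the hyperfinite II$_1$ factor with its trace scaled at will. Any positive spectral flow is obtained in this way. However no nonzero projection of finite trace commutes with $\Gamma$, because $L\Gamma$ is not hyperfinite.
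\end{remark}

\section{A Characterisation of Property (T)}\label{converse}

Let $\Gamma$ be a countable group, and let $u$ denote the generator of $\zz$ in $\cc[\Gamma\times\zz]$. On $\ell^2(\zz)$ we put $\mathbf{n}\delta_k=k\delta_k$ and $u\delta_k=\delta_{k-1}$, so that $\spf(\mathbf{n},u^*\mathbf{n}u)=1$.

\begin{theorem}\label{character}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has property (T).
\item For every finitely summable spectral triple over $\cc[\Gamma\times\zz]$, relative to any $(N,\tau)$, there are projections $q_\pm\in\Gamma'\cap N$ of finite trace with $\spf(\D,u^*\D u)=\tau(q_+)-\tau(q_-)$.
\end{enumerate}
\end{theorem}

Corollary \ref{pairing} shows that (1) implies (2). For the rest of this section we suppose that $\Gamma$ does not have property (T). We will construct a triple with spectral flow one and no nonzero invariant projection of finite trace.

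By the theorem of Connes and Weiss, \cite{CW} and \cite[Section 6.3]{BHV}, there is a weakly mixing measure preserving action of $\Gamma$ on a probability space $(X,\mu)$ which is not strongly ergodic. That is, there are sets $A_j\subseteq X$, with measures bounded away from $0$ and $1$, such that $\mu(gA_j\triangle A_j)\to0$ for each $g$. Following a familiar pattern, compare \cite{JS}, we use them to build a cocycle.

Write $\Gamma$ as an increasing union of finite symmetric sets $S_n$ containing the identity. After passing to a subsequence we may assume that $\mu(S_n^{2^n}A_n\setminus A_n)\to0$. Let $l_n(x)$ be the least $l\ge0$ with $x\in S_n^lA_n$, or $\infty$ if there is none, and put
\[
\phi_n=\max(0,1-2^{-n}l_n).
\]
Writing $\sigma_g\phi=\phi\circ g^{-1}$, we have $\|\phi_n-\sigma_g\phi_n\|_\infty\le2^{-n}$ for $g\in S_n$. Outside a set whose measure tends to zero, $\phi_n$ is the indicator function of $A_n$. Hence
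\begin{equation}\label{osc}
\limsup_n\Big|\int_Xe^{it\phi_n}\,d\mu\Big|<1\qquad\textrm{for }t\notin2\pi\zz.
\end{equation}

Let $\Gamma$ act diagonally on $Y=X^{\nn}$, and regard $\phi_n$ as a function of the $n$-th coordinate. The series
\[
\beta(g)=\sum_n(\phi_n-\sigma_g\phi_n)
\]
converges in $L^\infty(Y)$, and $\beta(gg')=\beta(g)+\sigma_g\beta(g')$. Let $M=L^\infty(Y)\rtimes\Gamma$, with its canonical tracial state and unitaries $\lambda_g$. Set
\[
N=M\vt\ope\big(L^2(\rr)\otimes\cc^2\otimes\ell^2(\zz)\big)
\]
with the product trace. Let $x$ be the coordinate on $\rr$, put $a=x+d/dx$, and define
\[
\pi(g)=e^{i\beta(g)\otimes x}\lambda_g,\qquad\D=\begin{pmatrix}\mathbf{n}&a^*\\ a&-\mathbf{n}\end{pmatrix}.
\]

\begin{lemma}\label{oscillator}
These data, with $u$ acting on $\ell^2(\zz)$, form a finitely summable spectral triple over $\cc[\Gamma\times\zz]$ with $\spf(\D,u^*\D u)=1$.
\end{lemma}
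\begin{proof}
The cocycle identity makes $\pi$ a representation, and it commutes with $u$. Commutators with $\D$ are bounded, since $\pi(g)a\pi(g)^*=a-i\beta(g)$ and $u^*\mathbf{n}u=\mathbf{n}-1$. We have $\D^2=\mathbf{n}^2+(a^*a\oplus aa^*)$, where $a^*a=aa^*-2$ has simple eigenvalues $0,2,4,\ldots$. So $\nu(r)=O(r^3)$.

The kernel of $a$ in the first summand gives a subspace reducing $\D$ and $u$. There $\D=\mathbf{n}$ and the spectral flow is $1$. On the complement, the straight line from $\D$ to $u^*\D u$ consists of operators whose squares are at least $2$, so there is no spectral flow.
\end{proof}

\begin{lemma}\label{noinv}
No nonzero vector in $L^2(N)$ commutes with $\pi(\Gamma)$.
\end{lemma}
\begin{proof}
Since $\pi$ acts trivially on $\cc^2\otimes\ell^2(\zz)$, it is enough to consider kernels $K\in L^2(\rr^2,L^2(M))$. If $K$ commutes with $\pi(\Gamma)$, then for almost every $(x,x')$ the vector $k=K(x,x')$ satisfies
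\[
e^{ix\beta(g)}\lambda_gk\lambda_g^*e^{-ix'\beta(g)}=k\qquad(g\in\Gamma).
\]
We show that $k=0$ whenever $t=x-x'\notin2\pi\zz$.

Write $k=\sum_\gamma k_\gamma\lambda_\gamma$ with $k_\gamma\in L^2(Y)$, and suppose that $k_\gamma\neq0$. The norms of the coefficients are constant on conjugacy classes, so the centraliser $\Gamma_0$ of $\gamma$ has finite index. Put $\psi_n=x\phi_n-x'\sigma_\gamma\phi_n$, a function of the $n$-th coordinate. Comparing coefficients of $\lambda_\gamma$ gives
\[
k_\gamma=\exp\Big(i\sum_j(\psi_j-\sigma_g\psi_j)\Big)\sigma_gk_\gamma\qquad(g\in\Gamma_0).
\]
So $k^{(n)}=e^{-i(\psi_1+\cdots+\psi_n)}k_\gamma$ is invariant under the representation
\[
g\mapsto\exp\Big(i\sum_{j>n}(\psi_j-\sigma_g\psi_j)\Big)\sigma_g
\]
of $\Gamma_0$. This is the tensor product of $n$ copies of $L^2(X)$ with a representation on the remaining coordinates.

Weak mixing passes to $\Gamma_0$. Hence the tensor product of $L^2(X)\ominus\cc$ with any unitary representation of $\Gamma_0$ has no nonzero invariant vector. It follows that $k^{(n)}$ does not depend on the first $n$ coordinates. If $\xi\in L^2(Y)$ depends only on the first $l$ coordinates, then for $n>l$
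\[
|\langle k_\gamma,\xi\rangle|\le\|k_\gamma\|_2\|\xi\|_2\prod_{l<j\le n}\Big|\int_Xe^{i\psi_j}\,d\mu\Big|.
\]
Since $\|\psi_j-t\phi_j\|_\infty\to0$, the product tends to zero by \eqref{osc}. Such $\xi$ are dense, so $k_\gamma=0$, a contradiction.
\end{proof}

Lemmas \ref{oscillator} and \ref{noinv} show that (2) fails, and Theorem \ref{character} is proved.

\section{The Range of Numerical Spectral Flow}\label{range}

In this section $\Gamma$ is an infinite Kazhdan group whose nontrivial conjugacy classes are infinite, so that $P=L\Gamma$ is a II$_1$ factor. All factors have separable predual. Any II$_\infty$ factor with a chosen trace can be written as $N=M\vt\ope(\ell^2)$, where $M$ is a II$_1$ factor with its tracial state. We write $M^t$ for the corner of $N$ by a projection of trace $t$.

\begin{definition}
The set $\Emb(M)$ consists of $0$ and those $t>0$ for which there is a unital normal embedding of $P$ in $M^t$.
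\end{definition}

Taking direct sums shows that $\Emb(M)$ is closed under finite sums and convergent infinite sums.

\begin{lemma}\label{exist}
Let $\mathcal{B}$ be a unital $*$-algebra, and let $t_+,t_-\ge0$ be not both zero. Suppose that $\mathcal B$ has a unital representation in $M^{t_\pm}$ whenever $t_\pm>0$. Then there is a spectral triple over $\mathcal{B}\otimes\cc[u,u^{-1}]$ relative to $N$ with $\nu(r)=O(r)$ and $\spf(\D,u^*\D u)=t_+-t_-$.
\end{lemma}
\begin{proof}
Choose orthogonal projections $q_\pm\in N$ of trace $t_\pm$, and put $q=q_++q_-$. Represent $\mathcal{B}$ diagonally in $qNq$. There is a trace preserving isomorphism $N\cong qNq\vt\ope(\ell^2(\zz))$. Take $\D=(q_+-q_-)\otimes\mathbf{n}$.
\end{proof}

We call a triple over $\cc[\Gamma\times\zz]$ \emph{normal} if the representation of $\Gamma$ extends to a normal representation of $P$.

\begin{theorem}\label{normal}
Consider the normal spectral triples over $\cc[\Gamma\times\zz]$ relative to $N$ with $\tau(e^{-t|\D|})<\infty$ for all $t>0$. Their spectral flows $\spf(\D,u^*\D u)$ lie in the group
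\[
\Emb(M)-\Emb(M).
\]
If this group is nonzero, each of its elements is attained by a finitely summable normal triple. The group is either countable or equal to $\rr$.
\end{theorem}
\begin{proof}
A projection of finite trace in $M_2(N)$ commuting with $\Gamma$ cuts down the normal representation of $P$, so its trace is in $\Emb(M)$. The first statement now follows from Theorem \ref{sharp}, and the second from Lemma \ref{exist}.

For the last statement we use the usual separability argument for property (T), as in \cite{Oz}. If $\Emb(M)$ has arbitrarily small positive elements, then every positive number is a convergent sum of them. Otherwise the relative commutant of each embedding is finite dimensional. Then $\Emb(M)$ is generated by the set $I$ of sizes of embeddings with trivial relative commutant, and $\inf I>0$.

For $t\in I$ choose such an embedding $\rho_t:P\to q_tNq_t$. Suppose that $I$ is uncountable. As $L^2(N)$ is separable, there are $t\ne t'$ for which $\rho_t$ and $\rho_{t'}$ are as close in $2$-norm as we please on the identity and on a finite generating set. Then $q_tq_{t'}$ is an almost invariant vector for $\xi\mapsto\rho_t(g)\xi\rho_{t'}(g)^*$ on $q_tL^2(N)q_{t'}$, with norm bounded below. So there is a nonzero invariant vector. Its left and right supports lie in the relative commutants, and hence are $q_t$ and $q_{t'}$. This gives $t=t'$, a contradiction.
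\end{proof}

It remains to realise the countable groups, and to remove the assumption of normality. Take $\Gamma$ as in Theorem \ref{cios}, so that $\Emb(P)=\nn_0=\{0,1,2,\ldots\}$. Lemma \ref{enlarge} provides a II$_1$ factor $\widetilde P\supseteq P$ with $\Emb(\widetilde P)=\nn_0$. It also provides, for each $g\neq1$ in $\Gamma$, a unitary $v_g\in\widetilde P$ and a scalar $\zeta_g\ne1$ with $v_ggv_g^*=\zeta_gg$. Let $\mathcal{B}\subseteq\widetilde P$ be the $*$-algebra generated by $\Gamma$ and the $v_g$, and put
\[
\A=\mathcal{B}\otimes\cc[u,u^{-1}].
\]
This is a dense subalgebra of the separable $C^*$-algebra $\overline{\mathcal B}\otimes C(\mathbb{T})$. The following is our main result.

\begin{theorem}\label{main}
Let $\Lambda$ be a nonzero countable subgroup of $\rr$, or $\rr$ itself. There is a II$_\infty$ factor $(N,\tau)$ with separable predual such that
\[
\big\{\spf(\D,u^*\D u)\ :\ (\A,H,\D)\textrm{ finitely summable relative to }(N,\tau)\big\}=\Lambda.
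\]
The same set is obtained from all triples of moderate growth.
\end{theorem}
\begin{proof}
For $\Lambda=\rr$ take $M=\widetilde P\vt R$, where $R$ is the hyperfinite II$_1$ factor. Then $\widetilde P$ embeds in every $M^t$, and Lemma \ref{exist} applies.

Let $\Lambda$ be countable. Choose positive generators $s_1,s_2,\ldots$, with repetitions allowed. By adding multiples of $s_1$ to the others we can arrange that $s_n\to\infty$. The additive monoid $\Sigma$ which they generate is then closed in $\rr$, and $\Sigma-\Sigma=\Lambda$. Put
\[
M=\widetilde P^{1/s_1}*\widetilde P^{1/s_2}*\cdots,\qquad N=M\vt\ope(\ell^2).
\]
We have $\Emb(\widetilde P^{1/s})=s\nn_0$, so $\Emb(M)=\Sigma$ by Lemmas \ref{amalgam} and \ref{limit}. Moreover $\widetilde P$ embeds unitally in $M^{s_n}$ for each $n$, and hence in $M^t$ for each nonzero $t\in\Sigma$. By Lemma \ref{exist}, every element of $\Lambda$ is the spectral flow of a finitely summable triple over $\A$.

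Conversely, let $(\A,H,\D)$ be any triple of moderate growth relative to $N$, and let $\alpha=\spf(\D,u^*\D u)$. Apply Corollary \ref{pairing} to a generating set of $\Gamma$, obtaining $q_\pm$ and $\varphi$. Then $\varphi(1)=\alpha$, and Lemma \ref{twist} shows that $\varphi(g)=0$ for $g\neq1$.

Let $\pi:C^*(\Gamma)^{**}\to N$ be the normal extension of the representation of $\Gamma$, and let $\mathrm{tr}$ be the canonical trace. The normal functionals
\[
b\mapsto\tau(\pi(b)q_+)-\tau(\pi(b)q_-)\qquad\textrm{and}\qquad b\mapsto\alpha\,\mathrm{tr}(b)
\]
agree on $\Gamma$, and so on $C^*(\Gamma)^{**}$. Evaluate them on the central support $z$ of the regular representation, for which $zC^*(\Gamma)^{**}\cong P$ and $\mathrm{tr}(z)=1$. We find
\[
\alpha=\tau\big(\pi(z)q_+\big)-\tau\big(\pi(z)q_-\big).
\]
The projections $\pi(z)q_\pm$ commute with $\Gamma$, and on their ranges the representation of $\Gamma$ extends normally to $P$. So their traces lie in $\Emb(M)=\Sigma$, and $\alpha\in\Lambda$.
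\end{proof}

\section{Appendix on Embeddings of Property (T) Factors}

We keep the notation of Section \ref{range}. The factor $P$ has property (T), \cite{CJ}. So do its amplifications, and each of them has the relative property (T) in any II$_1$ factor containing it, \cite[Section 4]{Po}. We quote two further results.

\begin{theorem}\cite{CIOS}\label{cios}
There is an infinite Kazhdan group $\Gamma$, with infinite nontrivial conjugacy classes, such that $L\Gamma$ embeds unitally in $(L\Gamma)^t$ only when $t$ is an integer.
\end{theorem}

An inclusion $C\subseteq M$ of tracial von Neumann algebras is \emph{homogeneous} if there are $y_j\in M$ with $E_C(y_i^*y_j)=\delta_{ij}$ and $\sum_jy_jC$ dense in $M$. Here $E_C$ is the trace preserving conditional expectation. The inclusion of $\cc$ is always homogeneous.

\begin{theorem}\cite[Theorems 0.1 and 1.2.1]{IPP}\label{ipp}
Let $M_1,M_2$ be II$_1$ factors whose traces agree on a common subalgebra $C$ which is homogeneous in both. Put $M=M_1*_CM_2$.
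\begin{enumerate}
\item Let $Q\subseteq M$ be diffuse, with the relative property (T), and suppose that no corner of $Q$ embeds in $C$. Then there are projections $q_1,q_2\in Q'\cap M$ with $q_1+q_2=1$, and unitaries $w_i\in M$ with $w_iQq_iw_i^*\subseteq M_i$.
\item If $Q\subseteq M_1$ and no corner of $Q$ embeds in $C$, then $Q'\cap M\subseteq M_1$.
\end{enumerate}
\end{theorem}

Free products of amplifications are used in \cite{IPP} to prescribe fundamental groups. The next two lemmas adapt that method to $\Emb$.

\begin{lemma}\label{amalgam}
In the situation of Theorem \ref{ipp}, suppose that $C$ is abelian. Then $M$ is a II$_1$ factor and $\Emb(M)=\Emb(M_1)+\Emb(M_2)$.
\end{lemma}
\begin{proof}
No corner of a II$_1$ factor embeds in $C$. So (2), with $Q=M_1$, shows that $M$ is a factor. The inclusion $\supseteq$ is clear. If $0<t\in\Emb(M)$, then $Q=P^{1/t}$ embeds unitally in $M$. By (1), $Q$ embeds unitally in $M_i^{\tau(q_i)}$ whenever $q_i\ne0$. Thus $t\tau(q_i)\in\Emb(M_i)$.
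\end{proof}

\begin{lemma}\label{limit}
Let the II$_1$ factor $M$ be generated by an increasing sequence of II$_1$ subfactors $M_n$. Then $\Emb(M)$ lies in the closure of $\bigcup_n\Emb(M_n)$.
\end{lemma}
\begin{proof}
We use the basic construction, as in \cite{Ch}. Let $\rho:P\to qM_k(M)q$ be a unital normal embedding with $\tau(q)=t$. Let $e_n$ be the projection of $L^2(M)$ onto $L^2(M_n)$. The algebra $\langle M,e_n\rangle$ is a semifinite factor with trace $\Tr(xe_ny)=\tau(xy)$, and its corner by $e_n$ is isomorphic to $M_n$. Let $N_n$ be the algebra of $k\times k$ matrices over it, with $e_n$ acting diagonally. For $x\in M_k(M)$,
\[
\|[x,e_n]\|_2=\sqrt2\,\|x-E_{M_n}(x)\|_2\to0.
\]
So $\xi_n=qe_nq$ satisfies $\|\xi_n\|_2^2\to t$, $\|\xi_n^2-\xi_n\|_2\to0$ and $\|[\rho(g),\xi_n]\|_2\to0$ for $g\in\Gamma$.

Let $\eta_n$ be the projection of $\xi_n$ onto the vectors in $L^2(qN_nq)$ commuting with $\rho(\Gamma)$. Then $0\le\eta_n\le q$, and $\|\eta_n-\xi_n\|_2\to0$ by property (T). The projections $q_n=\chi_{[1/2,1]}(\eta_n)$ commute with $\rho(P)$, and
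\[
\|q_n-\eta_n\|_2\le2\|\eta_n^2-\eta_n\|_2\to0.
\]
Hence $\Tr(q_n)\to t$. For large $n$, the map $x\mapsto\rho(x)q_n$ embeds $P$ in $q_nN_nq_n\cong M_n^{\Tr(q_n)}$.
\end{proof}

\begin{lemma}\label{enlarge}
Suppose that $\Emb(P)=\nn_0$. There is a II$_1$ factor $\widetilde P\supseteq P$ with separable predual and $\Emb(\widetilde P)=\nn_0$, in which each $g\ne1$ in $\Gamma$ is unitarily conjugate to $\zeta_gg$ for some scalar $\zeta_g\ne1$.
\end{lemma}
\begin{proof}
If $g$ has finite order $n>1$, its $n$ spectral projections have equal trace, so a unitary in $P$ permutes them cyclically. This deals with the elements of finite order.

List the elements of infinite order as $g_1,g_2,\ldots$. Each is a Haar unitary. Realise the hyperfinite factor $R$ as generated by Haar unitaries $v,w$ with $vwv^*=\zeta w$, where $\zeta$ is not a root of unity. Put $P_0=P$ and
\[
P_n=P_{n-1}*_{C_n}R,
\]
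where $C_n=\{g_n\}''$ is identified with $\{w\}''$ by $g_n\mapsto w$.

Let $\Gamma_0=\Gamma$ and $\Gamma_n=\Gamma_{n-1}*_{\langle g_n\rangle}\zz^2$. By the normal form for amalgamated free products, $P_n$ has an orthonormal basis of unitaries indexed by $\Gamma_n$, which extends the basis $\Gamma$ of $P$ and is multiplicative up to scalars. Choosing coset representatives shows that $C_n$ is homogeneous in $P_{n-1}$ and in $R$.

Since $P$ is not hyperfinite, $\Emb(R)=\{0\}$. By Lemma \ref{amalgam} and induction, each $P_n$ is a II$_1$ factor with $\Emb(P_n)=\nn_0$. Let $\widetilde P$ be the factor generated by their union in the trace representation. Lemma \ref{limit} gives $\Emb(\widetilde P)=\nn_0$.
\end{proof}

\begin{thebibliography}{99999}

\bibitem{Be} B. Bekka, \emph{Property (T) for $C^*$-algebras}, Bull. London Math. Soc. \textbf{38} (2006), 857--867.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

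\bibitem{BP} M. Bourdon, H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. \textbf{558} (2003), 85--108.

\bibitem{Br} N. P. Brown, \emph{Kazhdan's property T and $C^*$-algebras}, J. Funct. Anal. \textbf{240} (2006), 290--296.

\bibitem{CP} A. Carey, J. Phillips, \emph{Unbounded Fredholm modules and spectral flow}, Canad. J. Math. \textbf{50} (1998), 673--718.

\bibitem{CPRS} A. Carey, J. Phillips, A. Rennie, F. A. Sukochev, \emph{The local index formula in semifinite von Neumann algebras I: Spectral flow}, Adv. Math. \textbf{202} (2006), 451--516.

\bibitem{CIOS} I. Chifan, A. Ioana, D. Osin, B. Sun, \emph{Wreath-like products of groups and their von Neumann algebras III: Embeddings}, arXiv:2402.19461.

\bibitem{Ch} E. Christensen, \emph{Subalgebras of a finite algebra}, Math. Ann. \textbf{243} (1979), 17--29.

\bibitem{Co} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

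\bibitem{CJ} A. Connes, V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{CW} A. Connes, B. Weiss, \emph{Property T and asymptotically invariant sequences}, Israel J. Math. \textbf{37} (1980), 209--210.

\bibitem{IPP} A. Ioana, J. Peterson, S. Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. \textbf{200} (2008), 85--153. Theorem numbers refer to arXiv:math/0505589.

\bibitem{JS} V. Jones, K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. \textbf{109} (1987), 91--114.

\bibitem{KNR} J. Kaad, R. Nest, A. Rennie, \emph{$KK$-theory and spectral flow in von Neumann algebras}, arXiv:math/0701326.

\bibitem{Ka} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

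\bibitem{Oz} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. \textbf{132} (2004), 487--490.

\bibitem{Ph} J. Phillips, \emph{Spectral flow in type I and II factors: a new approach}, Fields Inst. Commun. \textbf{17} (1997), 137--153.

\bibitem{Po} S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. \textbf{163} (2006), 809--899.

\bibitem{Pu} M. Puschnigg, \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, arXiv:0806.2759.

\end{thebibliography}
\end{document}
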